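\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oh}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\tOh}[1]{\widetilde{\mathcal{O}}\left(#1\right)}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
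\newcommand{\bg}{\mathbf{g}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\nnz}{nnz}
\DeclareMathOperator{\poly}{poly}

\title{Robust Dynamic Regression from a Noisy Geometric Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the main theorem of Cherapanamjeri, Silwal, Woodruff, Zhang, Zhang, and Zhou (ICLR 2023), which maintains the cost of a least-squares problem while an adaptive adversary changes $K$ labels per round. Our algorithm reports the geometric mean of $\lceil\sqrt{T}\rceil$ independent estimates, multiplied by log-normal noise. Its robustness over $T$ rounds follows from one Gaussian integral and the Cauchy--Schwarz inequality. These replace the private median, advanced composition, and the generalization theorem of differential privacy. We also need no leverage scores and no iterative solver. The amortized update time is $\widetilde{\mathcal{O}}(\sqrt{K\nnz(\bA)}/\eps^2)$ for every design matrix $\bA$, which saves a factor of $1/\eps$ and removes the dependence on the condition number.
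\end{abstract}

\section{Introduction}
The guarantee of a randomized sketch normally concerns an input that is fixed before the sketch is drawn. A user who sees earlier answers can choose later inputs that are correlated with the sketch, and can eventually force an error~\cite{HW13}. There is now a large literature on algorithms that withstand such users; see \cite{BJWY20} and the survey~\cite{WZ26}. One of its central tools is due to Hassidim, Kaplan, Mansour, Matias, and Stemmer~\cite{HKMMS20}: about $\sqrt{T}$ independent copies of an estimator can answer $T$ adaptive queries, provided that their answers are combined by a differentially private median. Beimel et al.~\cite{BKMNSS22} carried this method to dynamic algorithms, and Cherapanamjeri et al.~\cite{CSWZZZ23} applied it to least-squares regression with changing labels.

The resulting proof for regression rests on a good deal of theory. Robustness comes from three theorems of differential privacy, on private medians, composition, and generalization. Efficiency comes from fast leverage score computation, subspace embeddings by row sampling, the Johnson--Lindenstrauss lemma, and the convergence of conjugate gradients. In this paper we show that a direct argument suffices.

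\subsection{Our Contributions}
\paragraph{Dynamic regression on adaptive inputs.}
Fix a matrix $\bA\in\R^{n\times d}$ with $\nnz(\bA)$ nonzero entries and condition number $\kappa(\bA)$. In each round, an algorithm must estimate
\[F(\bb)=\min_{\bx\in\R^d}\|\bA\bx-\bb\|_2^2\]
within a factor $1\pm\eps$. An adversary then looks at the estimate and changes at most $K$ entries of $\bb$. The main theorem of \cite{CSWZZZ23} states that this can be done with high probability, using $\tOh{\nnz(\bA)+\poly(d)}$ preprocessing time and update time
\begin{equation}\label{eq:old}
\tOh{\sqrt{K\nnz(\bA)}\left(\sqrt{\kappa(\bA)}+\eps^{-3}\right)},
\end{equation}
amortized over epochs of order $\nnz(\bA)/(\eps^2K)$ rounds. We prove a slightly stronger statement.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]
After $\Oh{\nnz(\bA)+\poly(d)}$ preprocessing time, one can maintain a $(1\pm\eps)$-approximation to $F(\bb)$ under adaptive $K$-sparse updates, correct in all rounds with high probability. The update time is $\widetilde{\mathcal{O}}(\sqrt{K\nnz(\bA)}/\eps^2)$, amortized over epochs of $\lceil\nnz(\bA)/K\rceil$ rounds.
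\end{theorem}

Beyond elementary linear algebra and probability, the proof quotes only the existence of small four-wise independent families of signs. We have not tried to optimize the $\poly(d)$ term, which is also unspecified in \cite{CSWZZZ23}. Ours has a larger degree, and it arises only when $\nnz(\bA)<d^4$.

\paragraph{Earlier work.}
The problem, the idea of sketching the residual of a sketched regression, and the plan of rebuilding about $\sqrt T$ copies every $T$ rounds are all taken from \cite{CSWZZZ23}, which follows \cite{HKMMS20,BKMNSS22} for the last of these. Feng et al.~\cite{FFLSWZ25} later maintained a solution vector in the same model, again through differential privacy.

The other routes that we know to a $\sqrt T$ bound also pass through a general theorem of adaptive data analysis. One is the generalization theorem for private algorithms~\cite{DFHPRR15,BNSSSU16}, whose proof was simplified by Jung et al.~\cite{JLNRSS20}. Another converts leave-one-out or leave-many-out stability into a bound on mutual information, and then into a bound on bias, as in the work of Feldman and Steinke~\cite{FS18} and Blanc~\cite{Blanc23}. Recently, Gribelyuk et al.~\cite{GLLMWYZ26} improved the dependence on the accuracy in adaptive data analysis, using a hierarchy of private learners. Our argument needs no such theorem.

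\subsection{Our Techniques}
\paragraph{Keeping every copy accurate.}
The usual analysis shows that \emph{most} copies are accurate on each adaptive query. This calls for a concentration theorem under adaptivity, and for a median to discard the remaining copies. We first reduce the failure probability of each copy to an inverse polynomial, and then show that \emph{no} copy ever fails. This statement can be proved for one copy at a time, and it allows us to average.

The geometric mean is not private, since one bad copy can move it arbitrarily far. In the analysis only, we therefore replace each inaccurate estimate by the true value. This changes nothing before the first failure. In the modified game, each of the $\Gamma$ copies moves the logarithm of an answer by only $\Oh{\eps/\Gamma}$. Since Gaussian noise is added to that logarithm, the game is close to one in which a given copy is never consulted. In the latter game the queries are independent of that copy, so it is very unlikely to fail.

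The individual steps have precedents. Comparison with a run that omits one sample is the stability notion of \cite{FS18}, and noise scaled to a confidence interval appears in \cite{BF16}. Our Gaussian integral is the order-two case of composition for R\'enyi divergence~\cite{BS16,Mironov17}, and our use of Cauchy--Schwarz is the probability preservation inequality of \cite{Mironov17}. What we add is their combination with the replacement step above (Lemma~\ref{lem:robust}), which we have not seen elsewhere.

\paragraph{Drawing a copy quickly.}
The cost $F(\bb)$ is the squared norm of a projection of $\bb$, so random signs estimate it~\cite{AMS99}. The only issue is the time needed to project the sign vectors. If $\nnz(\bA)\ge d^4$, we first compress the problem with a CountSketch~\cite{CW13}, after which exact linear algebra is cheap. Otherwise the whole instance has size $\poly(d)$, and we project every vector of a four-wise independent family in advance. Sampling from a precomputed pool of sketches is in the spirit of \cite{CN20}.

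\section{Preliminaries}
\paragraph{Notation.}
We write $[n]=\{1,\ldots,n\}$, and $\bB^\dagger$ for the pseudoinverse of $\bB$. For $a,b\ge0$, the notation $a=(1\pm\gamma)b$ means $|a-b|\le\gamma b$, and $a\approx_\alpha b$ means $e^{-\alpha}b\le a\le e^{\alpha}b$. As in \cite{CSWZZZ23}, we do not track bit complexity. Operations on real numbers, including $\exp$ and $\ln$, have unit cost, as does drawing a Gaussian or a uniform index. The pseudoinverse of a $d\times d$ matrix then takes $\Oh{d^3}$ time by Gaussian elimination.

\subsection{Numerical Linear Algebra}
\begin{definition}
A \emph{CountSketch} with $k$ rows has independent columns, each uniform in $\{\pm\be_1,\ldots,\pm\be_k\}$. A \emph{sign sketch} with $k$ rows has independent rows of the form $\bg^\top/\sqrt k$, where the entries of $\bg$ are four-wise independent uniform signs.
\end{definition}

\begin{fact}[\cite{ABI86}; see also \cite{AMS99}]\label{fact:family}
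In $\poly(n)$ time one can list $\Oh{n^2}$ vectors in $\{\pm1\}^n$ such that the entries of a uniformly random vector from the list are four-wise independent uniform signs.
\end{fact}

One standard calculation~\cite{AMS99,MM13,NN13} covers both kinds of sketch.

\begin{lemma}[Subspace embedding]\label{lem:embed}
Let $\bPi\in\R^{k\times n}$ be a CountSketch or a sign sketch, and let $V\subseteq\R^n$ be a fixed subspace of dimension at most $D$. With probability at least $1-2D^2/(k\gamma^2)$, we have $\|\bPi\bv\|_2^2=(1\pm\gamma)\|\bv\|_2^2$ for all $\bv\in V$.
\end{lemma}
\begin{proof}
The matrix $\bZ=\bPi^\top\bPi$ has unit diagonal. In both cases, four-wise independence of the signs shows that for $i<j$ and $i'<j'$, the expectation $\E[Z_{ij}Z_{i'j'}]$ is $1/k$ if $(i,j)=(i',j')$ and is zero otherwise. Let the columns of $\bU$ be an orthonormal basis of $V$, and let $\bu_i^\top$ be its $i$-th row. Then
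\[
\E\|\bU^\top\bZ\bU-\bI\|_F^2
=\E\Big\|\sum_{i<j}Z_{ij}(\bu_i\bu_j^\top+\bu_j\bu_i^\top)\Big\|_F^2
\le\frac4k\sum_{i<j}\|\bu_i\|_2^2\|\bu_j\|_2^2\le\frac{2D^2}{k}.
\]
Apply Markov's inequality, and bound the operator norm by the Frobenius norm.
\end{proof}

\section{Dynamic Regression}
Section~\ref{sec:setting} fixes the model. Section~\ref{sec:oblivious} constructs an estimator that is accurate on any fixed label vector, and Section~\ref{sec:robust} makes it robust.

\subsection{Basic Setting}\label{sec:setting}
The algorithm is given $\bA\in\R^{n\times d}$ and $\bb^{(1)}\in\R^n$. In round $t$ it outputs an estimate $\widehat F_t$ of $F(\bb^{(t)})$. The adversary, who may be randomized and computationally unbounded, sees $\widehat F_1,\ldots,\widehat F_t$ and forms $\bb^{(t+1)}$ by changing at most $K$ entries of $\bb^{(t)}$.

Write $N=\nnz(\bA)$. If row $i$ of $\bA$ is zero, it contributes $b_i^2$ to the cost for every $\bx$. The sum of these contributions can be maintained exactly while the input is read, and added to the estimate for the other rows. We therefore assume that no row is zero, and that $1\le K\le n\le N$.

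\subsection{Dynamic Algorithm for Oblivious Inputs}\label{sec:oblivious}
Algorithm~\ref{alg:sketch} draws a matrix $\bW$ with few rows such that $\|\bW\bb\|_2^2$ estimates $F(\bb)$. Since $\bW$ is stored explicitly, the vector $\bW\bb$ is easy to maintain under sparse updates.

\begin{algorithm}[!htb]
\caption{Drawing one sketch of the regression cost}\label{alg:sketch}
\begin{algorithmic}[1]
\Require Design matrix $\bA$, accuracy $\alpha\in(0,1)$
\State $\gamma\gets\alpha/4$, \quad $k\gets\lceil16(d+1)^2/\gamma^2\rceil$, \quad $r\gets\lceil16/\gamma^2\rceil$
\State If $N\ge d^4$ and $k\le n$, let $\bS$ be a CountSketch with $k$ rows. Otherwise let $\bS=\bI_n$.
\State Let $\bG$ be an independent sign sketch with $r$ rows.
\State \Return $\bW=\bG(\bI-\bB\bB^\dagger)\bS\in\R^{r\times n}$, where $\bB=\bS\bA$
\end{algorithmic}
\end{algorithm}

\begin{lemma}[Accuracy]\label{lem:accuracy}
For each fixed $\bb$, we have $\|\bW\bb\|_2^2\approx_\alpha F(\bb)$ with probability at least $3/4$.
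\end{lemma}
\begin{proof}
Let $\bv=(\bI-\bB\bB^\dagger)\bS\bb$, so that $\|\bv\|_2^2=\min_\bx\|\bS(\bA\bx-\bb)\|_2^2$. The vectors $\bA\bx-\bb$ lie in a fixed subspace of dimension at most $d+1$. Hence $\|\bv\|_2^2=(1\pm\gamma)F(\bb)$ with probability at least $7/8$, by Lemma~\ref{lem:embed} (or trivially, if $\bS=\bI_n$). Given $\bS$, the same lemma with $D=1$ gives $\|\bG\bv\|_2^2=(1\pm\gamma)\|\bv\|_2^2$ with probability at least $7/8$. Finally, $\bG\bv=\bW\bb$, and $(1-\gamma)^2$ and $(1+\gamma)^2$ both lie in $[e^{-\alpha},e^\alpha]$.
\end{proof}

\begin{lemma}[Running time]\label{lem:time}
After one deterministic preprocessing step of time $\Oh{N+\poly(d)}$, each call to Algorithm~\ref{alg:sketch} takes $\Oh{N/\alpha^2}$ time.
\end{lemma}
\begin{proof}
Suppose that $N\ge d^4$, and use fully independent signs in $\bG$. The matrix $\bB$ has at most $\min\{k,n\}$ rows, so we can compute $\bB$ and $(\bB^\top\bB)^\dagger$ in time $\Oh{N+kd^2}=\Oh{N/\alpha^2}$. Since $\bB\bB^\dagger=\bS\bA(\bB^\top\bB)^\dagger\bA^\top\bS^\top$, each of the $r$ rows of $\bW$ then takes $\Oh{N+d^2}=\Oh{N}$ time.

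Suppose instead that $N<d^4$, so that $n<d^4$ and $\bS=\bI_n$. In preprocessing, tabulate $\bg^\top(\bI-\bA\bA^\dagger)$ for every $\bg$ in the list of Fact~\ref{fact:family}. This takes $\poly(d)$ time. Each row of $\bW$ is now a random row of the table divided by $\sqrt r$, and takes $\Oh{n}$ time to copy.
\end{proof}

\subsection{Dynamic Algorithm with Adversarial Robustness}\label{sec:robust}
The following lemma is the heart of the proof. It holds for any nonnegative function $F$, with no restriction on its domain or on the range of its values.

\begin{lemma}[Noisy geometric mean]\label{lem:robust}
Let $\alpha,\lambda>0$, let $T$ be a positive integer, and let $\Gamma=\lceil\sqrt T\rceil$. Let $f_1,\ldots,f_\Gamma$ be independent random nonnegative functions such that, for each $j$ and each fixed $x$,
\[\Pr[f_j(x)\not\approx_\alpha F(x)]\le e^{-2\lambda}.\]
An adversary chooses queries $x_1,\ldots,x_T$ adaptively, and receives in round $t$ the answer
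\[\widehat F_t=e^{z_t}\prod_{j=1}^\Gamma f_j(x_t)^{1/\Gamma},\]
where $z_t$ is a fresh centered Gaussian of variance $\sigma^2=\alpha^2/\lambda$. Then, with probability at least $1-4Te^{-\lambda/2}$, we have $\widehat F_t\approx_{2\alpha}F(x_t)$ for all $t\in[T]$.
\end{lemma}
\begin{proof}
Fix the adversary's coins. Define $c_j(x)=\ln(f_j(x)/F(x))$ if $F(x)>0$ and $f_j(x)\approx_\alpha F(x)$, and $c_j(x)=0$ otherwise. Thus $|c_j(x)|\le\alpha$ always.

For $j\in\{0,1,\ldots,\Gamma\}$, let \emph{game $j$} be the interaction in which the answer in round $t$ is
\[F(x_t)\,e^{y_t},\qquad\text{where}\qquad y_t=z_t+\frac1\Gamma\sum_{i\in[\Gamma]\setminus\{j\}}c_i(x_t).\]
Game $0$ uses all the copies, and game $j\ge1$ omits the $j$-th. In all these games, $x_t$ is the same function of $y_1,\ldots,y_{t-1}$. For $j\in[\Gamma]$, let $E_j$ be the event that $f_j(x_t)\not\approx_\alpha F(x_t)$ for some $t\in[T]$. It is determined by $f=(f_1,\ldots,f_\Gamma)$ and $y=(y_1,\ldots,y_T)$.

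\medskip\noindent\emph{Each $E_j$ is unlikely in game $0$.}
Fix $j\in[\Gamma]$. In game $j$ the queries are independent of $f_j$, so $\Pr_j[E_j]\le Te^{-2\lambda}$. Given $f$, the densities of $y$ in games $0$ and $j$ are
\[p(y)=\prod_{t=1}^T\phi(y_t-\mu_t)\qquad\text{and}\qquad q(y)=\prod_{t=1}^T\phi(y_t-\nu_t).\]
Here $\phi$ is the density of $\mathcal N(0,\sigma^2)$, the means $\mu_t,\nu_t$ depend only on $f$ and $y_1,\ldots,y_{t-1}$, and $|\mu_t-\nu_t|=|c_j(x_t)|/\Gamma\le\alpha/\Gamma$. Completing the square gives
\[
\frac{p(y)^2}{q(y)}=\prod_{t=1}^T e^{(\mu_t-\nu_t)^2/\sigma^2}\,\phi(y_t-2\mu_t+\nu_t)
\le e^{\lambda}\prod_{t=1}^T\phi(y_t-2\mu_t+\nu_t),
\]
because $T\alpha^2/(\Gamma^2\sigma^2)\le\lambda$. The last product has integral one, as we see by integrating over $y_T,\ldots,y_1$ in this order. By Cauchy--Schwarz,
\[
\Pr\nolimits_0[E_j]=\E_f\!\int\mathbf 1_{E_j}\,p\,dy
\le\Big(\E_f\!\int\frac{p^2}{q}\,dy\Big)^{1/2}\Big(\E_f\!\int\mathbf 1_{E_j}\,q\,dy\Big)^{1/2}
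\le\sqrt{e^\lambda\cdot Te^{-2\lambda}}=\sqrt T\,e^{-\lambda/2}.
\]

\medskip\noindent\emph{Back to the real game.}
Run the real game and game $0$ with the same $f$ and $z_1,\ldots,z_T$. If every copy satisfies $f_j(x)\approx_\alpha F(x)$, then the two games give the same answer to $x$; when $F(x)=0$, both answers are zero. So if no $E_j$ occurs in game $0$, the two games coincide by induction on $t$. If in addition $|z_t|\le\alpha$ for all $t$, then $|y_t|\le2\alpha$ for all $t$, and every answer is as claimed. Since $\Pr[|z_t|>\alpha]\le2e^{-\lambda/2}$, the failure probability is at most $(\Gamma\sqrt T+2T)e^{-\lambda/2}\le4Te^{-\lambda/2}$.
\end{proof}

Algorithm~\ref{alg:main} applies the lemma with each $f_j$ equal to an ordinary median of logarithmically many sketches. It starts afresh every $T$ rounds.

\begin{algorithm}[!htb]
\caption{Maintaining the regression cost under adaptive updates}\label{alg:main}
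\begin{algorithmic}[1]
\Require Design matrix $\bA$, labels $\bb^{(1)},\bb^{(2)},\ldots$, sparsity $K$, accuracy $\eps$, failure probability $\delta$
\State Run the preprocessing of Lemma~\ref{lem:time}.
\State $\alpha\gets\eps/4$, \quad $T\gets\lceil N/K\rceil$, \quad $\Gamma\gets\lceil\sqrt T\rceil$
\For{each epoch $h=1,2,\ldots$ of $T$ rounds}
\State $\lambda\gets2\ln(8Th^2/\delta)$, \quad $L\gets2\lceil8\lambda\rceil+1$
\State Draw independent $\bW_{j,\ell}$ for $j\in[\Gamma]$ and $\ell\in[L]$, using Algorithm~\ref{alg:sketch}.
\For{each round $t$ of the epoch}
\State Compute all $\bW_{j,\ell}\bb^{(t)}$, from scratch in the first round and incrementally afterwards.
\State For each $j\in[\Gamma]$, let $f_j(\bb^{(t)})$ be the median of $\|\bW_{j,\ell}\bb^{(t)}\|_2^2$ over $\ell\in[L]$.
\State Draw $z_t\sim\mathcal N(0,\alpha^2/\lambda)$ and output $\widehat F_t=e^{z_t}\prod_{j}f_j(\bb^{(t)})^{1/\Gamma}$.
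\EndFor
\EndFor
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Main theorem]\label{thm:main}
Let $\eps\in(0,1)$ and $\delta\in(0,1/2)$. On any stream of adaptively chosen $K$-sparse updates, with probability at least $1-\delta$, Algorithm~\ref{alg:main} outputs $\widehat F_t=(1\pm\eps)F(\bb^{(t)})$ in every round $t$. Its preprocessing time is $\Oh{\nnz(\bA)+\poly(d)}$. For every $M\ge\nnz(\bA)/K$, its amortized update time over the first $M$ rounds is
\[\Oh{\frac{\sqrt{K\nnz(\bA)}}{\eps^2}\,\log\frac{M\nnz(\bA)}{\delta}}.\]
\end{theorem}
\begin{proof}
Consider epoch $h$, and condition on everything that happened before it. The functions $f_j$ of this epoch are independent, and are built from fresh randomness. For a fixed $\bb$, the median $f_j(\bb)$ can be inaccurate only if at least half of its $L$ sketches are. By Lemma~\ref{lem:accuracy} and Hoeffding's inequality,
\[\Pr[f_j(\bb)\not\approx_\alpha F(\bb)]\le e^{-L/8}\le e^{-2\lambda}.\]
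By Lemma~\ref{lem:robust}, all outputs of the epoch satisfy $\widehat F_t\approx_{\eps/2}F(\bb^{(t)})$, and hence $\widehat F_t=(1\pm\eps)F(\bb^{(t)})$, except with probability $4Te^{-\lambda/2}=\delta/(2h^2)$. The sum of these probabilities over all $h$ is less than $\delta$.

The preprocessing time is that of Lemma~\ref{lem:time}. Drawing a sketch and applying it to the first label vector of an epoch takes $\Oh{N/\eps^2}$ time. In each later round we add multiples of at most $K$ of its columns and recompute one norm, in $\Oh{K/\eps^2}$ time. The medians and the output take $\Oh{\Gamma L}$ time per round. As $N\le TK$, an epoch costs $\Oh{\Gamma L\,TK/\eps^2}$ in total. The first $M\ge T$ rounds meet at most $2M/T$ epochs, and in each of them $L=\Oh{\log(MN/\delta)}$. The bound follows, since $\Gamma K=\mathcal O(\sqrt{KN})$.
\end{proof}

With $\delta$ inverse polynomial, Theorem~\ref{thm:main} gives the main theorem of \cite{CSWZZZ23}. The update time is within the bound~\eqref{eq:old} for all $\eps$ and $\kappa(\bA)$, and it is amortized over shorter epochs.

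\end{document}
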